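\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\bA{\boldsymbol{A}}
\def\bQ{\boldsymbol{Q}}
\def\bX{\boldsymbol{X}}
\def\bPi{\boldsymbol{\Pi}}
\def\bTheta{\boldsymbol{\Theta}}
\def\hTheta{\widehat{\boldsymbol{\Theta}}}
\def\tTheta{\widetilde{\boldsymbol{\Theta}}}

\title{An Elementary Proof of the Oracle Inequality for Maximum Likelihood
in Partially Observed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

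\begin{document}
\maketitle

\begin{abstract}
Fitting a block model by maximum likelihood is a standard way to estimate the connection
probabilities of a network. Gaucher and Klopp proved an oracle inequality for this estimator
when each pair of nodes is observed with its own unknown probability. We give a short,
self-contained proof of their theorem that uses no empirical process theory. It rests on an
exact factorization, which reduces the supremum of the likelihood over one block to three
applications of Markov's inequality. The proof also replaces the squared ratio between the
upper and lower bounds on the probabilities by its logarithm, and gives a bound in expectation
that needs no lower bound.
\end{abstract}

\section{Introduction}

Network data are often sparse and incomplete: few pairs of nodes are linked, and for many pairs
it is not known whether a link exists. A basic task is to estimate the probability of each link
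from the pairs that were examined. For block models with $n$ nodes and $k$ communities, the
difficulty of this task is governed by $k^2+n\log k$. This was shown, using least squares, in
\cite{GLZ} for dense graphs, in \cite{KTV} for sparse graphs, and in \cite{GLMZ} for pairs sampled
at a common rate.

Gaucher and Klopp \cite[Theorem 1]{GK} obtained an oracle inequality with this complexity term for
the maximum likelihood estimator, under unknown and non-uniform sampling. Their result also
underlies the analysis of variational inference in \cite{GKvar}. Its proof combines three uniform
deviation bounds. Each of them requires peeling, symmetrization, the contraction principle and a
concentration inequality of Bousquet or Talagrand, and all three rely on a net that controls two
norms at once. We know of no simpler proof of the full statement in the literature.

Two general routes to bounds of this kind are well known. The first applies Markov's inequality to
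the square root of the likelihood ratio and sums over a countable set of candidates, as in Barron
and Cover \cite{BC}. It is elementary, but a plain discretization costs a logarithm per parameter.
The same loss occurs in the counting argument of Choi, Wolfe and Airoldi \cite[Theorem 1]{CWA} for
block models, which gives $n\log k+(k^2+k)\log(n/k+1)$. This is too large when, for example,
$k\asymp n^{2/3}$. The second route avoids the logarithm through chaining and local bracketing
entropy; see \cite{WS,Massart} and, for observations that are not identically distributed,
\cite{CLP}. It bounds a Hellinger-type loss by a Kullback--Leibler bias plus a dimension, but its
machinery is no lighter than that of \cite{GK}. For histograms of counts, Baraud and Birg\'e
\cite{BB} obtain Hellinger bounds with a different estimator, selected by tests.

In this work we follow the first route without discretizing. The observed edges form a family of
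independent Bernoulli variables, and so do the observed non-edges. Working with these two families
removes the need to study the sampling scheme separately. For each family, the contribution of a
block is the product of a factor that is free of the block parameter and a monotone function of a
single count. The supremum over the parameter then costs only a constant per block.

The tools behind this argument have precedents. Our factorization \eqref{eq:factor} is a
multiplicative relative of the decomposition of the profile likelihood in \cite[Lemma 1]{CWA}. The
monotonicity step is the classical two-sided Chernoff bound \cite[Section 2.2]{DZ}. Agrawal
\cite{Agrawal} uses exponential moments of likelihood ratio statistics in place of counting for
multinomial data, and Chardon, Pathak and Zhivotovskiy \cite{CPZ} integrate the tails of
one-dimensional likelihood ratios in logistic regression. Lemma \ref{lem:oracle} is a
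Bernstein-type bound of a standard kind. Our contribution is to arrange these tools so that they
handle misspecification and unknown sampling probabilities together, with no logarithmic loss. The
proofs do not invoke any of the cited results.

\subsection{Random graph model with missing observations}

The model is that of \cite{GK}. An undirected graph on $n\ge2$ nodes has adjacency matrix $\bA$,
and $\bA_{ij}$ is revealed exactly when $\bX_{ij}=1$. We assume that
\begin{equation}\label{eq:model}
\bA_{ij}\sim\operatorname{Bernoulli}(\bTheta^*_{ij}),\qquad
\bX_{ij}\sim\operatorname{Bernoulli}(\bPi_{ij}),\qquad 1\le i<j\le n,
\end{equation}
and that all these variables are independent. The matrices $\bTheta^*$ and $\bPi$ are unknown. No
block structure is imposed on $\bTheta^*$, and the entries of $\bPi$ are arbitrary in $[0,1]$. If
$\bTheta^*$ is random, as in the graphon model, the results apply conditionally on it.

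\subsection{Outline of the paper}

Section \ref{sec:def} defines the estimator and the oracle. Section \ref{sec:main} states our risk
bound and deduces the theorem of Gaucher and Klopp from it. Section \ref{sec:small} treats
connection probabilities that may vanish. The proofs are in Section \ref{sec:proofs}.

\subsection{Notations}

\begin{itemize}
\item All $n\times n$ matrices are symmetric with zero diagonal, and their \emph{entries} are those
with $i<j$. We use the conventions $0^0=1$, $0\log(0/q)=0$ for $q\ge0$, and $0\cdot(\pm\infty)=0$.
\item For $q\in[0,1]$, let $p_1(q)=q$ and $p_0(q)=1-q$.
\item The weighted Frobenius norm, Kullback--Leibler divergence and squared Hellinger distance are
given by $\Vert\bTheta\Vert_{2,\bPi}^2=\sum_{i<j}\bPi_{ij}\bTheta_{ij}^2$ and
\begin{align*}
\cK_{\bPi}(\bTheta^*,\bTheta)&=\sum_{i<j}\bPi_{ij}\sum_{a\in\{0,1\}}
 p_a(\bTheta^*_{ij})\log\frac{p_a(\bTheta^*_{ij})}{p_a(\bTheta_{ij})},\\
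\cH_{\bPi}(\bTheta^*,\bTheta)&=\sum_{i<j}\bPi_{ij}\sum_{a\in\{0,1\}}
 \Big(\sqrt{p_a(\bTheta^*_{ij})}-\sqrt{p_a(\bTheta_{ij})}\Big)^2 .
\end{align*}
\item Let $[n]=\{1,\dots,n\}$. Given labels $z:[n]\to[k]$, the set $\cT_z$ consists of the matrices
with entries $\bQ_{z(i)z(j)}$ for some symmetric $\bQ\in[0,1]^{k\times k}$. We put
$\cT_k=\bigcup_z\cT_z$, and write $\cT_k[\gamma,\rho]$ for the matrices of $\cT_k$ with entries in
$[\gamma,\rho]$.
\item We set $D=k^2+n\log k$.
\end{itemize}

\section{Risk of the maximum likelihood estimator}

\subsection{The restricted estimator and the oracle}\label{sec:def}

Let $\gamma_n$ and $\rho_n$ be numbers such that
\begin{equation}\label{eq:bounds}
0\le\gamma_n\le\bTheta^*_{ij}\le\rho_n\le1\qquad\text{for all }i<j.
\end{equation}
The log-likelihood of the observed entries is
$\cL_{\bX}(\bA;\bTheta)=\sum_{i<j}\bX_{ij}\log p_{\bA_{ij}}(\bTheta_{ij})$. As in \cite{GK}, for an
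integer $k\ge1$, which may depend on $n$, the restricted maximum likelihood estimator and the oracle
are any matrices
\begin{equation}\label{eq:MLE}
\hTheta\in\argmax_{\bTheta\in\cT_k[\gamma_n,\rho_n]}\cL_{\bX}(\bA;\bTheta),
\qquad
\tTheta\in\argmin_{\bTheta\in\cT_k}\cK_{\bPi}(\bTheta^*,\bTheta).
\end{equation}
Both exist by compactness. Comparison with the matrix whose entries all equal $1/2$ shows that
$\cK_{\bPi}(\bTheta^*,\tTheta)$ is finite.

\subsection{Oracle inequality}\label{sec:main}

When $0<\gamma_n\le\rho_n<1$, we put
\[
\kappa_n=\frac{\rho_n}{(1-\rho_n)\wedge\gamma_n}\ge1 .
\]

\begin{thm}\label{thm:main}
Suppose that \eqref{eq:model} and \eqref{eq:bounds} hold with $\gamma_n>0$ and $\rho_n<1$. For every
$t>0$, with probability at least $1-2e^{-t}$,
\[
\Vert\bTheta^*-\hTheta\Vert_{2,\bPi}^2\le
4\rho_n\Big(2\cK_{\bPi}(\bTheta^*,\tTheta)+23(k^2+n\log k)+(20+2\log\kappa_n)\,t\Big).
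\]
\end{thm}

Taking $t=D$ and using $43+\log(\kappa_n^2)\le43\kappa_n^2$ gives the main theorem of \cite{GK},
with explicit constants.

\begin{cor}[Gaucher and Klopp]\label{cor:GK}
Under the assumptions of Theorem \ref{thm:main}, with probability at least
$1-2\exp(-k^2-n\log k)$,
\[
\Vert\bTheta^*-\hTheta\Vert_{2,\bPi}^2\le172\,\rho_n\left(\cK_{\bPi}(\bTheta^*,\tTheta)
+\frac{\rho_n^2}{(1-\rho_n)^2\wedge\gamma_n^2}\,\big(k^2+n\log k\big)\right).
\]
\end{cor}

\begin{remark}
Theorem 1 of \cite{GK} asserts this inequality with an unspecified absolute constant in place of
$172$, with probability at least $1-9\exp(-C\rho_nn\log k)$, and under the further assumption
$n\rho_n\to\infty$. Since $\rho_n<1$, Corollary \ref{cor:GK} implies that statement with $C=1$.
\end{remark}

\subsection{Upper bounds when $\gamma_n$ may vanish}\label{sec:small}

The quantity $\kappa_n$ enters the proof only through the fluctuations of the likelihood at the
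single matrix $\tTheta$. These fluctuations have mean zero, and they are absent when the block
model is correct. The same proof therefore gives the following bounds.

\begin{prp}\label{prp:zero}
Suppose that \eqref{eq:model} and \eqref{eq:bounds} hold, the values $\gamma_n=0$ and $\rho_n=1$
being allowed. Then
\[
\E\Vert\bTheta^*-\hTheta\Vert_{2,\bPi}^2\le4\rho_n\big(\cK_{\bPi}(\bTheta^*,\tTheta)+23D\big).
\]
If moreover $\bTheta^*\in\cT_k$, then for every $t>0$, with probability at least $1-e^{-t}$,
\[
\Vert\bTheta^*-\hTheta\Vert_{2,\bPi}^2\le4\rho_n(23D+16t).
\]
\end{prp}

\begin{remark}
Let $\bTheta^*\in\cT_k$, $\gamma_n=0$ and $\bPi_{ij}=p>0$ for all $i<j$. The unweighted squared
error of $\hTheta$ is then at most of order $(\rho_nD/p)\wedge(\rho_n^2n^2)$, the second bound being
trivial. This is the order of the minimax lower bound of \cite{GLMZ}, as recalled in
\cite[Theorem 2]{GK}. The estimator is thus rate optimal without the condition
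$\rho_n=O(\gamma_n)$.
\end{remark}

\section{Conclusion}

The oracle inequality of Gaucher and Klopp follows from one exponential moment bound, in which the
labels contribute a factor $k^n$ and each block contributes a factor $4$. The sampling
probabilities need no separate treatment. A lower bound on the connection probabilities is used
only to control the likelihood of the oracle.

\section{Proofs}\label{sec:proofs}

The pair $(\bA,\bX)$ takes finitely many values, and we discard those of probability zero. Then
$\cL_{\bX}(\bA;\bTheta^*)$ is finite, and we define
\[
\ell(\bTheta)=\cL_{\bX}(\bA;\bTheta)-\cL_{\bX}(\bA;\bTheta^*),\qquad
S=\sup_{\bTheta\in\cT_k}\big\{\ell(\bTheta)+\cH_{\bPi}(\bTheta^*,\bTheta)\big\}.
\]

\subsection{Proof of Theorem \ref{thm:main}}

Truncating the entries of $\tTheta$ to $[\gamma_n,\rho_n]$ keeps the block structure and moves each
entry towards the corresponding entry of $\bTheta^*$. It cannot increase
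$\cK_{\bPi}(\bTheta^*,\tTheta)$, so we may assume that $\tTheta\in\cT_k[\gamma_n,\rho_n]$. Hence
$\ell(\hTheta)\ge\ell(\tTheta)$, and $\ell(\tTheta)$ is finite because
$\cK_{\bPi}(\bTheta^*,\tTheta)$ is. For $x,y\in[0,\rho_n]$ we have
$(x-y)^2\le4\rho_n(\sqrt x-\sqrt y)^2$. Therefore
\begin{equation}\label{eq:basic}
\Vert\bTheta^*-\hTheta\Vert_{2,\bPi}^2\le4\rho_n\cH_{\bPi}(\bTheta^*,\hTheta)
\le4\rho_n\big(S-\ell(\hTheta)\big)\le4\rho_n\big(S-\ell(\tTheta)\big).
\end{equation}
The next two lemmas bound the two terms on the right.

\begin{lem}\label{lem:sup}
For all $\bTheta^*$ and $\bPi$ with entries in $[0,1]$, we have $\E\,e^{S/16}\le k^n4^{k^2}$.
\end{lem}

\begin{lem}\label{lem:oracle}
Under the assumptions of Theorem \ref{thm:main}, with probability at least $1-e^{-t}$,
\[
-\ell(\tTheta)\le2\cK_{\bPi}(\bTheta^*,\tTheta)+(4+2\log\kappa_n)\,t .
\]
\end{lem}

Since $16\log4<23$, Lemma \ref{lem:sup} and Markov's inequality give
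\begin{equation}\label{eq:tail}
\P(S>23D+16t)\le e^{-t}.
\end{equation}
Inserting \eqref{eq:tail} and Lemma \ref{lem:oracle} into \eqref{eq:basic} proves the theorem. \qed

\subsection{Proof of Lemma \ref{lem:sup}}

We first treat a single block.

\begin{lem}\label{lem:block}
Let $Y_1,\dots,Y_d$ be independent Bernoulli variables with positive means $\mu_1,\dots,\mu_d$. For
$v\in[0,\infty)^d$, let
\[
M(v)=\prod_{r=1}^d v_r^{Y_r}\,e^{\mu_r(1-v_r)} .
\]
Then $\E\sup_{u\ge0}M(uw)^{1/4}\le4$ for every fixed $w\in(0,\infty)^d$.
\end{lem}

\begin{proof}
We have $\E\,v_r^{Y_r}=1+\mu_r(v_r-1)\le e^{\mu_r(v_r-1)}$, so $\E M(v)\le1$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\P\big(M(v)>s\big)\le1/s\qquad\text{for every fixed $v$ and every $s>0$.}
\end{equation}
Put $N=\sum_rY_r$, $m=\sum_r\mu_r$ and $\mathbf 1=(1,\dots,1)$. Rescaling $w$ does not change the
supremum, so we may assume that $\sum_r\mu_rw_r=m$. With this normalization,
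\begin{equation}\label{eq:factor}
M(uw)=M(w)\,u^Ne^{m(1-u)}=M(w)\,M(u\mathbf 1).
\end{equation}

Fix $s>0$. For $u\ge1$, the variable $M(u\mathbf 1)$ is a nondecreasing function of $N$, so the
event $\{M(u\mathbf 1)>s\}$ has the form $\{N\ge j\}$ with $j\in\{0,\dots,d+1\}$. As $u$ ranges over
$[1,\infty)$, these events form a finite nested family. Their union is therefore one of them, and
has probability at most $1/s$ by \eqref{eq:markov}. The same holds for $u\in[0,1]$, with events of
the form $\{N\le j\}$. Applying \eqref{eq:markov} a third time, to $M(w)$, we get
\[
\P\Big(\sup_{u\ge0}M(uw)>s^2\Big)\le3/s .
\]
Taking $s=x^2$ and integrating gives $\E\sup_{u\ge0}M(uw)^{1/4}\le1+\int_1^\infty3x^{-2}\,dx=4$.
\end{proof}

We apply Lemma \ref{lem:block} to the observed edges and to the observed non-edges, that is, to
\[
Y^1_{ij}=\bX_{ij}\bA_{ij}\qquad\text{and}\qquad Y^0_{ij}=\bX_{ij}(1-\bA_{ij}).
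\]
For each fixed $a\in\{0,1\}$, the $Y^a_{ij}$ are independent Bernoulli variables with means
$\mu^a_{ij}=\bPi_{ij}\,p_a(\bTheta^*_{ij})$. They vanish outside
$\cE_a=\{(i,j):i<j,\ \mu^a_{ij}>0\}$. Define
\[
M_a(\bTheta)=\prod_{(i,j)\in\cE_a}(v^a_{ij})^{Y^a_{ij}}\,e^{\mu^a_{ij}(1-v^a_{ij})},
\qquad\text{where}\quad
v^a_{ij}=\sqrt{\frac{p_a(\bTheta_{ij})}{p_a(\bTheta^*_{ij})}} .
\]
In $M_0(\bTheta)M_1(\bTheta)$, the factors $(v^a_{ij})^{Y^a_{ij}}$ multiply to $e^{\ell(\bTheta)/2}$.
Since $p_0+p_1=1$, the exponents of the other factors add up to
\[
\sum_{i<j}\bPi_{ij}\Big(1-\sum_{a\in\{0,1\}}\sqrt{p_a(\bTheta^*_{ij})\,p_a(\bTheta_{ij})}\Big)
=\tfrac12\cH_{\bPi}(\bTheta^*,\bTheta).
\]
Thus
\begin{equation}\label{eq:identity}
\exp\Big(\tfrac12\ell(\bTheta)+\tfrac12\cH_{\bPi}(\bTheta^*,\bTheta)\Big)=M_0(\bTheta)\,M_1(\bTheta).
\end{equation}

Fix $z$ and $a$. Split $\cE_a$ into at most $k^2$ nonempty blocks according to the unordered pair of
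labels $\{z(i),z(j)\}$. On one block, a matrix $\bTheta\in\cT_z$ takes a single value $q$, so
$v^a_{ij}=uw_{ij}$ with $u=\sqrt{p_a(q)}$ and $w_{ij}=p_a(\bTheta^*_{ij})^{-1/2}$. The vector $w$
does not depend on $\bTheta$, and distinct blocks involve independent variables. Lemma
\ref{lem:block}, applied to each block, yields
\[
\E\sup_{\bTheta\in\cT_z}M_a(\bTheta)^{1/4}\le4^{k^2}.
\]
Finally we bound the maximum over the $k^n$ label functions by a sum, and use \eqref{eq:identity}
and the Cauchy--Schwarz inequality:
\[
\E\,e^{S/16}\le\sum_z\E\sup_{\bTheta\in\cT_z}\big(M_0(\bTheta)M_1(\bTheta)\big)^{1/8}
\le\sum_z\prod_{a\in\{0,1\}}\Big(\E\sup_{\bTheta\in\cT_z}M_a(\bTheta)^{1/4}\Big)^{1/2}
\le k^n4^{k^2}.
\]
This proves Lemma \ref{lem:sup}. \qed

\subsection{Proof of Lemma \ref{lem:oracle}}

Let $b=2+\log\kappa_n$ and $\lambda=1/(2b)$. We claim that
\begin{equation}\label{eq:calculus}
e^{\lambda x}\le1+\lambda\,(2x+e^{-x}-1)\qquad\text{for all }x\le b .
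\end{equation}
The right side minus the left side vanishes at $0$ and has derivative
$\lambda(2-e^{-x}-e^{\lambda x})$. This derivative is concave, is zero at $0$, and is positive at
$b$ because $e^{-2}+e^{1/2}<2$. It is therefore nonpositive on $(-\infty,0]$ and nonnegative on
$[0,b]$, which gives \eqref{eq:calculus}.

Now $-\ell(\tTheta)$ is the sum over $i<j$ of the independent variables
\[
Z_{ij}=\bX_{ij}\log\frac{p_{\bA_{ij}}(\bTheta^*_{ij})}{p_{\bA_{ij}}(\tTheta_{ij})},
\]
which satisfy $\E e^{-Z_{ij}}=1$ and $\sum_{i<j}\E Z_{ij}=\cK_{\bPi}(\bTheta^*,\tTheta)$. The ratio
inside the logarithm is at most $\rho_n/\gamma_n\le\kappa_n$ if $\bA_{ij}=1$, and at most
$1/(1-\rho_n)\le1+\kappa_n$ if $\bA_{ij}=0$. Hence $Z_{ij}\le\log(2\kappa_n)\le b$, and
\eqref{eq:calculus} gives
\[
\E\,e^{-\lambda\ell(\tTheta)}\le\prod_{i<j}\big(1+2\lambda\,\E Z_{ij}\big)
\le\exp\big(2\lambda\,\cK_{\bPi}(\bTheta^*,\tTheta)\big).
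\]
Since $1/\lambda=4+2\log\kappa_n$, the lemma follows from Markov's inequality. \qed

\subsection{Proof of Proposition \ref{prp:zero}}

The proofs of \eqref{eq:basic}, \eqref{eq:tail} and Lemma \ref{lem:sup} use neither $\gamma_n>0$ nor
$\rho_n<1$. By Lemma \ref{lem:sup} and Jensen's inequality, $\E S\le23D$. As
$\E[-\ell(\tTheta)]=\cK_{\bPi}(\bTheta^*,\tTheta)$, taking expectations in \eqref{eq:basic} gives
the first bound. If $\bTheta^*\in\cT_k$, we may choose $\tTheta=\bTheta^*$. Then $\ell(\tTheta)=0$,
and the second bound follows from \eqref{eq:basic} and \eqref{eq:tail}. \qed

\end{document}
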